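\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\expt}{\mathbb{E}}
\newcommand{\scrD}{\mathcal{D}}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\sig}{\sigma}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\eqd}{\stackrel{d}{=}}

\title{A short proof of circular support in random sorting networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dauvergne and Vir\'ag proved that limiting particle trajectories in a uniform random sorting network satisfy $|y'|\le\pi\sqrt{1-y^2}$, and deduced that limiting permutation matrices are supported in ellipses. We give a short proof that needs neither the local limit nor a limit shape theorem. By inserting one or two letters into a reduced word, we show that the time spent in the bottom position is shared among the particles according to the arcsine law. It follows that particles which visit the edge move along sine curves. These particles are barriers for the others, which gives the Lipschitz bound for all particles at once.
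\end{abstract}

\section{Introduction}

Place particles labelled $1,\dots,n$ at positions $1,\dots,n$, with position $1$ at the bottom. A {\bf swap} at location $k$ exchanges the particles at positions $k$ and $k+1$. A {\bf sorting network} is a sequence $(k_1,\dots,k_N)$ of $N=\binom n2$ swaps that reverses the order of the particles. Equivalently, writing $\pi_k=(k,k+1)$, it is a reduced word $\rev_n=\pi_{k_N}\cdots\pi_{k_1}$ for the reverse permutation. Any two particles swap exactly once, and when they do, the smaller label moves up.

Let $\sig(x,t)$ be the position of particle $x$ after $\floor t$ swaps. The {\bf global trajectory} of $x$ is
$$
\sig_G(x,t)=\frac{2\sig(x,Nt)}{n}-1,\qquad t\in[0,1].
$$
Throughout, $\sig^n$ is a uniform random sorting network with $n\ge2$ particles. Angel, Holroyd, Romik, and Vir\'ag \cite{AHRV} conjectured that its trajectories are close to sine curves, and that its half-time permutation matrix converges to a particular measure on the unit disk. Dauvergne and Vir\'ag \cite{DV} proved the speed limit that these conjectures predict.

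To state their result, let $\scrD$ be the closure of the set of all global trajectories in the uniform norm $\|\cdot\|_u$. Let $Y_n=\sig^n_G(I_n,\cdot)\in\scrD$, where $I_n$ is uniform on $\{1,\dots,n\}$ and independent of $\sig^n$.

\begin{theorem}[{\cite[Theorem 1.4]{DV}}]
\label{T:main}
Let $Y$ be a subsequential limit of $Y_n$ in distribution. Almost surely, $Y$ is absolutely continuous and $|Y'(t)|\le\pi\sqrt{1-Y(t)^2}$ for almost every $t$.
\end{theorem}

The purpose of this paper is to give a short proof of Theorem \ref{T:main}. The proof yields a stronger form, which covers every particle. Define the {\bf angle} of particle $x$ by
$$
\theta_n(x,t)=\frac1\pi\arccos\sig^n_G(x,t)\in[0,1].
$$

\begin{theorem}
\label{T:uniform}
For every $\ep>0$, with probability tending to $1$ as $n\to\infty$,
$$
|\theta_n(x,t)-\theta_n(x,s)|\le|t-s|+\ep\qquad\text{for all } x\in\{1,\dots,n\}\text{ and } s,t\in[0,1].
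$$
\end{theorem}

For completeness we also derive the two consequences drawn in \cite{DV}. Let $\eta^n_t$ be the uniform probability measure on the $n$ points $(\sig^n_G(x,0),\sig^n_G(x,t))$, and define the ellipse
$$
E_t=\left\{(y,z)\in[-1,1]^2: |z-y\cos(\pi t)|\le\sqrt{1-y^2}\,\sin(\pi t)\right\}.
$$
In particular, $E_{1/2}$ is the unit disk.

\begin{corollary}[{\cite[Theorems 1.5 and 1.6]{DV}}]
\label{C:support}
(i) For each $t\in[0,1]$, every subsequential limit of $\eta^n_t$ in distribution is almost surely supported in $E_t$.

(ii) Let $Y$ be as in Theorem \ref{T:main}, and fix $\ep>0$ and a sign $\pm$. Almost surely, if $\pm Y(0)\ge1-\ep$, then $\|Y\mp\cos(\pi\,\cdot)\|_u<\sqrt{2\ep}$.
\end{corollary}

\subsection{An arcsine law at the bottom}

The proof rests on one statement about finite networks. Let $\tau_i$ be the number of times $j\in\{0,\dots,N\}$ at which $\sig^n(i,j)=1$. Set
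$$
T_a=\frac{\tau_1+\dots+\tau_a}{N+1},\qquad u_k=\prod_{d=1}^k\frac{2d-1}{2d},\qquad p_i=u_{i-1}u_{n-i}.
$$
The numbers $p_1,\dots,p_n$ form the discrete arcsine distribution.

\begin{theorem}
\label{T:arcsine}
For $0\le a\le n$, we have $\expt T_a=p_1+\dots+p_a$ and $\Var T_a\le5/\sqrt n$.
\end{theorem}

\subsection*{Related work}

The proof in \cite{DV} starts from the local limit of random sorting networks \cite{ADHV,GR} and from an estimate for increasing subsequences \cite{AHRV}, which depends on the limit shape of random Young tableaux. It then uses ergodic theory to study speeds and swap rates in the local limit. We use none of these results, and we do not reprove the local theorems of \cite{DV}. Our only substantial input is Stanley's formula for the number of reduced words of a $2143$-avoiding permutation \cite{Stanley}.

Building on \cite{DV}, Dauvergne \cite{D} proved the conjectures of \cite{AHRV}. His results imply Theorem \ref{T:uniform}, so only its proof is new here. He also uses the fact that two particles cross just once to extend control of some trajectories to all of them. The barrier argument in Section \ref{S:Lipschitz} is based on the same principle.

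We have not seen Theorem \ref{T:arcsine} stated before, but it has close relatives. The semicircle law of \cite{AHRV} comes from removing a box from the staircase Young diagram. Here we add a box, and $(p_i)$ is Kerov's transition measure \cite{Kerov} for that diagram. Romik and \'Sniady \cite{RS} proved that Schensted insertion into a large Plancherel random tableau is asymptotically deterministic. Marciniak and \'Sniady \cite{MS} expressed the cumulants of the insertion threshold, for any shape, through the transition measure. Theorem \ref{T:arcsine} is an analogue of these results for reduced words.

Moving or inserting a crossing in a wiring diagram is a device from the work of Little \cite{Little} and Young \cite{Young}, and our one-letter insertion corresponds to a boundary case of Monk's rule (see \cite{Manivel}). The limit law of $\tau_1$, and the use of stationarity to compare it with gaps between swaps, can be found in Gorin and Xu \cite{GX}.

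\subsection*{Overview of the proof}

In \cite{DV}, the shape of trajectories at the edge is a consequence of the Lipschitz bound. We argue in the other direction.

Add an extra particle below the network, and let it swap with the bottom particle at a chosen time. The result is a reduced word for a permutation that records which particle was at the bottom. Stanley's formula counts these words, and this gives $\expt\tau_i$. Two extra swaps bound the second moments. This proves Theorem \ref{T:arcsine} in Section \ref{S:arcsine}.

By stationarity, it follows that the particle at the top at any given time descends along a cosine curve. A particle that is above it cannot pass it again during the descent. This gives Theorems \ref{T:uniform} and \ref{T:main} in Section \ref{S:Lipschitz}. Section \ref{S:support} contains the proof of Corollary \ref{C:support}.

\section{Preliminaries}
\label{S:prelim}

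We need three standard facts.

\subsection{Stationarity}

As observed in \cite{AHRV}, the identity $\pi_{n-k}\,\rev_n\,\pi_k=\rev_n$ shows that
$$
(k_1,\dots,k_N)\mapsto(k_2,\dots,k_N,n-k_1)
$$
is a bijection of the set of sorting networks. Extend the swap sequence $(K_1,\dots,K_N)$ of $\sig^n$ to all integer indices by $K_{j+N}=n-K_j$. Then $(K_j)_{j\in\Z}$ is stationary, and any $N$ consecutive terms form a sorting network. Running these swaps forwards and backwards from time $0$ defines $\sig^n$, $\sig^n_G$, and $\theta_n$ at all real times.

For $j\in\Z$, let $B(j)$ be the {\bf bottom particle}, defined by $\sig^n(B(j),j)=1$. It is nondecreasing on $\{0,\dots,N\}$, since there every swap moves the larger label down. For $l\in\Z$ and $j\ge0$, stationarity gives
\begin{equation}
\label{E:stat}
\sig^n(B(l+j),l)=\pi_{K_{l+1}}\cdots\pi_{K_{l+j}}(1)\eqd B(j).
\end{equation}

\subsection{Counting reduced words}

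Let $w$ be a permutation of $0,1,\dots,n$, written as a list with positions $0,\dots,n$. A {\bf reduced word} for $w$ is a sequence of swaps that turns $(0,1,\dots,n)$ into $w$, and in which each swap acts on two entries that are in increasing order. Let $R(w)$ be the number of reduced words. Let $c_v$ be the number of entries that are smaller than $v$ and come after $v$ in $w$. We say that $w$ {\bf avoids $2143$} if no four of its entries appear in the relative order $2,1,4,3$.

\begin{theorem}[Stanley \cite{Stanley}; see {\cite[Corollary 2.8.2]{Manivel}}]
\label{T:stanley}
If $w$ avoids $2143$, then $R(w)$ is the number of standard Young tableaux whose shape is the decreasing rearrangement of $(c_1,\dots,c_n)$.
\end{theorem}

If also $c_1\le\dots\le c_n$, the Frobenius form of the hook length formula turns this into
\begin{equation}
\label{E:frob}
R(w)=(c_1+\dots+c_n)!\;\frac{\prod_{1\le v<v'\le n}(h_{v'}-h_v)}{h_1!\cdots h_n!},\qquad\text{where } h_v=c_v+v-1.
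\end{equation}

\subsection{The discrete arcsine distribution}

The numbers $p_1,\dots,p_n$ sum to $1$, and $\sum_{i\le\alpha n}p_i\to\frac2\pi\arcsin\sqrt\alpha$ for $\alpha\in[0,1]$; see \cite[Section III.4]{Feller}. Equivalently, for $z\in[0,1]$,
\begin{equation}
\label{E:arcsine}
\sum_{i\le a_n(z)}p_i\to z,\qquad\text{where } a_n(z)=\floor{n(1-\cos(\pi z))/2}.
\end{equation}
The sequence $u_k$ decreases from $u_0=1$, and $u_k^2\le\prod_{d=1}^k\frac{2d-1}{2d}\cdot\frac{2d}{2d+1}=\frac1{2k+1}$. Hence
\begin{equation}
\label{E:pmax}
p_i\le u_{\floor{n/2}}\le n^{-1/2}\qquad\text{for all } i.
\end{equation}

\section{Time spent at the bottom}
\label{S:arcsine}

This section proves Theorem \ref{T:arcsine}. Let $S=\{i_1<\dots<i_m\}$ be a subset of $\{1,\dots,n\}$, and set $i_0=0$. Only $m\le2$ will be needed. Form the list $w_S$ from
$$
w_\emptyset=(0,n,n-1,\dots,1)
$$
by writing $i_m$ in place of $0$, and $i_{q-1}$ in place of $i_q$ for $q=1,\dots,m$. For example, when $n=7$ we have $w_{\{3,6\}}=(6,7,\;3,5,4,\;0,2,1)$.

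\begin{lemma}
\label{L:insert}
$\displaystyle \expt\prod_{i\in S}\tau_i\le\frac{R(w_S)}{R(w_\emptyset)}$.
\end{lemma}

\begin{proof}
A reduced word for $w_\emptyset$ never moves the entry $0$, so these words are exactly the sorting networks. Thus $R(w_\emptyset)\,\expt\prod_{i\in S}\tau_i$ counts sorting networks together with times $j_1,\dots,j_m\in\{0,\dots,N\}$ such that $B(j_q)=i_q$ for each $q$. Since $B$ is nondecreasing, $j_1<\dots<j_m$.

For each $q$, insert a swap at location $0$ after the first $j_q$ swaps of the network. The new word determines the network and the times, so it is enough to show that it is a reduced word for $w_S$.

Apply the new word to $(0,1,\dots,n)$. By induction, the $q$th inserted swap finds $i_{q-1}$ at position $0$ and $i_q$ at position $1$. From then on, the entry $i_{q-1}$ follows the path that particle $i_q$ has in the original network. So the final list is $w_S$, and the inserted swaps act on entries in increasing order.

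Now consider an original swap, between the paths of particles $x<y$. The entry on the lower path, that of $x$, is at most $x$. Particle $y$ has been above $x$ until now, so it has not yet visited the bottom, and the entry on its path is still $y$. These two entries are therefore also in increasing order.
\end{proof}

\begin{lemma}
\label{L:ratio}
$\displaystyle \frac{R(w_S)}{R(w_\emptyset)}=\frac{(N+m)!}{N!}\,\prod_{i\in S}p_i\prod_{\substack{i,i'\in S\\ i<i'}}\left(1+\frac1{4(i'-i)^2-1}\right)$.
\end{lemma}

\begin{proof}
Cut $\{0,\dots,n\}$ into intervals with least elements $i_0,\dots,i_m$. The list $w_S$ runs through these intervals from the highest to the lowest. Within each interval, the least element comes first and the others follow in decreasing order. So an entry $v\ge1$ is preceded by no smaller entry if $v\in S$, and by exactly one if $v\notin S$. It follows that $w_S$ avoids $2143$, and that $c_v=v-1+\mathbf 1(v\in S)$. Hence \eqref{E:frob} applies, with $\sum c_v=N+m$ and
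$$
h_v=2(v-1)+\mathbf 1(v\in S).
$$
Compare this with the case $S=\emptyset$. For $i\in S$, the factorial $h_i!$ gains a factor $2i-1$. A difference $h_{v'}-h_v$ changes only when exactly one index lies in $S$. Therefore
\begin{equation}
\label{E:ratio}
\frac{R(w_S)}{R(w_\emptyset)}=\frac{(N+m)!}{N!}\prod_{i\in S}\Bigg[\frac1{2i-1}\prod_{v\notin S}\left(1+\frac1{2(i-v)}\right)\Bigg],
\end{equation}
where $v$ ranges over $\{1,\dots,n\}$. If the inner product were over all $v\ne i$, the bracket would equal
$$
\frac1{2i-1}\prod_{d=1}^{i-1}\frac{2d+1}{2d}\prod_{d=1}^{n-i}\frac{2d-1}{2d}=u_{i-1}u_{n-i}=p_i.
$$
For each pair in $S$ at distance $d$, the two factors missing from \eqref{E:ratio} have product $1-\frac1{4d^2}$. The reciprocal of this is $1+\frac1{4d^2-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:arcsine}.]
Write $M=N+1$. With $m=1$, the two lemmas give $\expt\tau_i\le Mp_i$. Both sides sum to $M$ over $i$, so $\expt\tau_i=Mp_i$. This shows that $T_a$ has mean $P:=p_1+\dots+p_a$.

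Next take $m=2$. Using \eqref{E:pmax} and the telescoping sum $\sum_{d\in\Z\setminus\{0\}}\frac1{4d^2-1}=1$, we get
\begin{equation}
\label{E:off}
\frac1{M^2}\sum_{\substack{i,i'\le a\\ i\ne i'}}\expt\,\tau_i\tau_{i'}
\le\frac{M+1}{M}\sum_{\substack{i,i'\le a\\ i\ne i'}}\left(p_ip_{i'}+\frac{p_i\,n^{-1/2}}{4(i'-i)^2-1}\right)
\le\frac{M+1}{M}\big(P^2+n^{-1/2}\big).
\end{equation}

For the diagonal terms, let $W_j=\min\{l\ge1:K_{j+l}=1\}$ be the wait from time $j$ until the bottom particle changes. Since $W_0=\tau_1$, stationarity gives $\expt W_j=Mp_1$ for all $j$. The times $j\in\{0,\dots,N\}$ with $B(j)=i$ are consecutive, and at these times $W_j$ is at least $\tau_i,\tau_i-1,\dots,1$ in turn. These lower bounds sum to at least $\tau_i^2/2$, so
\begin{equation}
\label{E:diag}
\frac1{M^2}\sum_{i=1}^n\expt\,\tau_i^2\le\frac2{M^2}\sum_{j=0}^N\expt W_j=2p_1\le2n^{-1/2}.
\end{equation}
Adding \eqref{E:off} and \eqref{E:diag}, and using $M\ge n$, gives $\expt T_a^2\le P^2+3n^{-1/2}+2/M\le P^2+5n^{-1/2}$.
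\end{proof}

\section{Barriers and the Lipschitz bound}
\label{S:Lipschitz}

We now deduce Theorems \ref{T:uniform} and \ref{T:main}. For $r\in\real$, let $b_r=B(\floor{Nr}+N)$ be the particle at the bottom at global time $r+1$. The swaps between global times $r$ and $r+1$ form a sorting network. So $b_r$ is at the top at time $r$, and it passes each other particle exactly once by time $r+1$. In particular,
\begin{equation}
\label{E:barrier}
\text{during $[r,r+1]$, $b_r$ never moves up, and a particle above $b_r$ stays above it.}
\end{equation}

\begin{lemma}
\label{L:edge}
For each $r\in\real$, we have $\sup_{t\in[r,r+1]}|\theta_n(b_r,t)-(t-r)|\to0$ in probability.
\end{lemma}

\begin{proof}
Fix $t\in[r,r+1]$, and let $j=\floor{Nr}+N-\floor{Nt}$. Then $0\le j\le N$, and $j/(N+1)$ tends to $z_0:=1-(t-r)$. By \eqref{E:stat}, $\sig^n(b_r,Nt)\eqd B(j)$. Since $B$ is nondecreasing on $\{0,\dots,N\}$, for $z\in[0,1]$ we have
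$$
\prob\big(\sig^n_G(b_r,t)\le-\cos(\pi z)\big)=\prob\big(B(j)\le a_n(z)\big)=\prob\left(T_{a_n(z)}>\frac j{N+1}\right).
$$
By Theorem \ref{T:arcsine} and \eqref{E:arcsine}, $T_{a_n(z)}\to z$ in probability. So the probability above tends to $1$ if $z>z_0$, and to $0$ if $z<z_0$. Hence $\sig^n_G(b_r,t)\to-\cos(\pi z_0)=\cos(\pi(t-r))$ in probability, which means that $\theta_n(b_r,t)\to t-r$. The convergence is uniform in $t$ because $\theta_n(b_r,\cdot)$ is monotone on $[r,r+1]$ and the limit is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:uniform}.]
Let $\de=\ep/4$. By Lemma \ref{L:edge}, with probability tending to $1$,
\begin{equation}
\label{E:grid}
|\theta_n(b_r,t)-(t-r)|<\de\qquad\text{for all } r\in\de\Z\cap[-1,1]\text{ and } t\in[r,r+1].
\end{equation}
Assume that \eqref{E:grid} holds. Given a particle $x$ and times $0\le s<t\le1$, choose $r\in\de\Z$ with
$$
\theta_n(x,s)+\de\le s-r<\theta_n(x,s)+2\de.
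$$
We claim that $\theta_n(x,t)<t-r+\de$. This is clear if $t-r>1$. Otherwise $-1\le r<s<t\le r+1$, and \eqref{E:grid} gives $\theta_n(x,s)<\theta_n(b_r,s)$. That is, $x$ is above $b_r$ at time $s$. By \eqref{E:barrier} it is still above $b_r$ at time $t$, so $\theta_n(x,t)<\theta_n(b_r,t)<t-r+\de$. The claim and the choice of $r$ give
\begin{equation}
\label{E:one-side}
\theta_n(x,t)-\theta_n(x,s)<t-s+3\de.
\end{equation}

For the other direction, note that the reflected network $(n-K_1,\dots,n-K_N)$ is also uniform. Its trajectories are $2/n-\sig^n_G(x,\cdot)$, so its angles are $1-\theta_n(x,\cdot)$ up to an error that tends to $0$ uniformly. Applying \eqref{E:one-side} to this network shows that, with probability tending to $1$, we also have $\theta_n(x,s)-\theta_n(x,t)<t-s+4\de$ for all $x$ and all $0\le s<t\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}.]
Since $\arccos$ is uniformly continuous, the nonnegative function
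$$
\Phi(y)=\sup_{s,t\in[0,1]}\big(|\arccos y(t)-\arccos y(s)|-\pi|t-s|\big)
$$
is continuous on $\scrD$. By Theorem \ref{T:uniform}, $\Phi(Y_n)\to0$ in probability, so $\Phi(Y)=0$ almost surely. In other words, $g=\arccos Y$ is $\pi$-Lipschitz. Then $Y=\cos g$ is Lipschitz, hence absolutely continuous, and almost everywhere
\[
|Y'|=|g'|\sin g\le\pi\sqrt{1-Y^2}.\qedhere
\]
\end{proof}

\begin{remark}
\label{R:tight}
Theorem \ref{T:uniform} also shows that subsequential limits exist. The function
$$
g_n(t)=\inf_{s\in[0,1]}\big(\theta_n(I_n,s)+|t-s|\big)
$$
lies in the compact set of $1$-Lipschitz maps $[0,1]\to[0,1]$. On the event in Theorem \ref{T:uniform}, it is within $\ep$ of $\theta_n(I_n,\cdot)$. So $\|Y_n-\cos(\pi g_n)\|_u\to0$ in probability, and every subsequence of $Y_n$ has a further subsequence that converges in distribution.
\end{remark}

\section{The ellipse and trajectories near the edge}
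\label{S:support}

The following deduction is essentially the one in \cite[Section 7]{DV}.

\begin{proof}[Proof of Corollary \ref{C:support}.]
Let $Y$ be a subsequential limit of $Y_n$. Then $Y(0)$ is uniform on $[-1,1]$ and $Y(1)=-Y(0)$. Put $\alpha=\arccos Y(0)$ and $\beta=\arccos Y(t)$. As $\arccos Y$ is $\pi$-Lipschitz, we have $|\beta-\alpha|\le\pi t$ and $|\pi-\alpha-\beta|\le\pi(1-t)$. Together these say that
$$
|\alpha-\pi t|\le\beta\le\min(\alpha+\pi t,\;2\pi-\alpha-\pi t).
$$
All three terms lie in $[0,\pi]$, so $\cos(\alpha+\pi t)\le Y(t)\le\cos(\alpha-\pi t)$. Thus, almost surely,
\begin{equation}
\label{E:ellipse}
(Y(0),Y(t))\in E_t\qquad\text{for all } t\in[0,1].
\end{equation}

For (i), suppose that $\eta^n_t\to\eta_t$ along a subsequence. By Remark \ref{R:tight}, we may assume that $Y_n\to Y$ along it too. The mean measure $\expt\eta^n_t$ is the law of $(Y_n(0),Y_n(t))$, so $\expt\eta_t$ is the law of $(Y(0),Y(t))$. By \eqref{E:ellipse}, $\eta_t$ almost surely gives full mass to the closed set $E_t$.

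For (ii), \eqref{E:ellipse} and the Cauchy--Schwarz inequality give
$$
|Y(t)\mp\cos(\pi t)|\le(1\mp Y(0))\,|\cos(\pi t)|+\sqrt{1-Y(0)^2}\,\sin(\pi t)\le\sqrt{2(1\mp Y(0))}.
$$
Since $\prob(\pm Y(0)=1-\ep)=0$, the strict inequality in (ii) follows.
\end{proof}

\section{Open problems}

Lemma \ref{L:insert} is simple because the extra swap is made at the boundary, where the word stays reduced. A swap inserted in the bulk must in general be followed by a sequence of corrections, as in \cite{Little,Young}. Can such insertions identify the trajectories of particles that never reach the edge? This could give a short proof of the sine curve theorem of \cite{D}.

The convergence in Lemma \ref{L:edge} comes from the variance bound $5/\sqrt n$, in which every $p_i$ was estimated by the same worst case. The conjectures in \cite[Section 8]{DV} predict that trajectories fluctuate on the scale $n^{-1/2}$. Can the cases $m>2$ of Lemma \ref{L:insert} be used to prove Theorem \ref{T:uniform} with $\ep=n^{-1/2+o(1)}$?

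\end{document}
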